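# The optimal length bound for Dickson's Lemma by one pigeonhole induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira, Figueira, Schmitz and Schnoebelen proved that bad sequences over $\mathbb N^k$ controlled by a function in $\mathfrak F_\gamma$ have length bounded by a function in $\mathfrak F_{\gamma+k-1}$, and that this level is optimal. We give a new proof whose whole combinatorial content is one short induction. The induction step uses the pigeonhole principle to find a large coordinate, and replaces that coordinate by $\infty$. The sequence is never projected, re-encoded or mapped into a well-order. The proof covers $r$-bad sequences directly, and every level $\gamma\ge1$.

## 1. Introduction

### The theorem

Fix integers $k,r\ge1$ and a nondecreasing function $f:\mathbb N\to\mathbb N$ with $f(0)\ge1$. Vectors are ordered coordinatewise, and $g^n$ denotes the $n$-th iterate of a function $g$.

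We index sequences by *time*, starting from some $t\in\mathbb N$. Consider a sequence $x_t,x_{t+1},\dots,x_{T-1}$ in $\mathbb N^k$, of length $T-t$.

- It is *controlled* if every coordinate of $x_i$ is less than $f(i)$, for all $i$.
- A *chain* of length $m$ is a subsequence $x_{i_1}\le\dots\le x_{i_m}$ with $i_1<\dots<i_m$.
- The sequence is *$r$-bad* if it has no chain of length $r+1$. *Bad* means 1-bad.

Let $L(t)=L_{r,k,f}(t)$ be the supremum of the lengths of controlled $r$-bad sequences starting at time $t$. This is the length function of [4]. The classes $\mathfrak F_\alpha$ of the Fast Growing Hierarchy are recalled in Section 3.

**Theorem 1** (Figueira, Figueira, Schmitz and Schnoebelen [4]). *Let $\gamma\ge1$ be an ordinal and let $f\in\mathfrak F_\gamma$. Then $L_{r,k,f}$ is bounded by a function in $\mathfrak F_{\gamma+k-1}$.*

The theorem also covers bad sequences over $r$ disjoint copies of $\mathbb N^k$, since they become $r$-bad when the copies are identified.

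Sections 2 and 3 contain the complete proof. In [4, Proposition 5.2] the theorem is worded as membership in $\mathfrak F_{\gamma+k-1}$ of an auxiliary function $M\ge L$. Our proof does not need $M$. For completeness, Section 4 also proves that wording, the membership of $L$ itself, and the matching lower bound. The hypothesis $f(x)\ge x$ made in [4] is not used.

### Earlier proofs

For linear control, McAloon [9] obtained a bound at level $\mathfrak F_{k+1}$, and Clote [3] gave a simpler derivation at level $\mathfrak F_{k+6}$. Both use the Ramsey theory of large intervals. The main routes to the optimal level are the following.

1. **The original proof [4].** It decomposes bad sequences over disjoint sums of powers of $\mathbb N$. This gives a recurrence with a maximum, well-founded for the multiset ordering. An exchange argument, using a further "dominance" ordering, identifies the maximizing choice. The recurrence is then solved and classified.
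2. **Schmitz and Schnoebelen [11, 12].** They develop this method into a general calculus of residuals and normed reflections. They translate it into ordinal terms and compare the result with Hardy-type hierarchies.
3. **Abriola, Figueira and Senno [1].** This is the simplest earlier proof I know. It transforms a bad sequence into a lexicographically decreasing one, estimates a control for the new sequence, and applies a length bound for the lexicographic order.

Each route reduces the problem to descent in a well-order, and then needs a second analysis to bound that descent.

### What is new

The new contribution is Lemma 2, which replaces both of those stages. It works on the given sequence, with fixed dimension and fixed control. Its induction is on one integer $d\le k$, and its only tool is the finite pigeonhole principle. The bound comes out as a nested iteration, the form in which the hierarchy itself is defined, so there is no recurrence to solve. I claim a simpler proof of the optimal level, and no improvement of the numerical bounds within that level.

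Several ingredients are borrowed.

- Tracking the length of the longest chain is the idea behind the Erdős–Szekeres theorem [5].
- Vectors with infinite coordinates, and treating large coordinates as infinite, go back to Karp and Miller [6] and Rackoff [10]. Lazić and Schmitz [7] and Schmitz and Schütze [13] count such vectors to bound descending chains of downward-closed sets that satisfy an additional monotonicity condition.
- Berger and Schwichtenberg [2] give a pigeonhole-and-descent proof of Dickson's Lemma for $k=2$. They show that its natural extension fails for $k=3$ and ask whether a refinement works. Lemma 2 is an argument of this kind in every dimension.

## 2. The pigeonhole induction

Put $N(a)=r\,(f(a)+1)^k+1$ and define

$$
G_0(a)=a+1,\qquad G_{d+1}(a)=G_d^{\,N(a)}(a). \tag{1}
$$

Note that $G_d(a)>a$. Call an interval of times $[a,G_d(a))$ a *$d$-window*. By (1), the $(d+1)$-window starting at $a$ consists of $N(a)$ consecutive $d$-windows.

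Fix a controlled $r$-bad sequence $x_t,\dots,x_{T-1}$. For $p\in(\mathbb N\cup\{\infty\})^k$ and $t\le a\le T$, let

$$
c(p,a)=\text{the length of the longest chain among the terms }x_i\le p\text{ with }i<a .
$$

The function $c$ takes values in $\{0,\dots,r\}$ and is nondecreasing in both arguments.

**Lemma 2.** *Let $0\le d\le k$. For every $d$-window $[a,b)\subseteq[t,T)$ there is a vector $p$ with exactly $d$ infinite coordinates such that $c(p,a)<c(p,b)$.*

*Proof.* We use induction on $d$. For $d=0$ take $p=x_a$. Any chain of earlier terms that are $\le x_a$ can be extended by $x_a$, so $c(p,a)<c(p,a+1)$.

Now let $[a,b)$ be a $(d+1)$-window. Each of its $N(a)$ consecutive $d$-windows supplies a vector $p$, with $d$ infinite coordinates, for which $c(p,\cdot)$ strictly increases across that $d$-window. Since $0\le c\le r$, the same vector is supplied at most $r$ times. Since $N(a)>r(f(a)+1)^k$, some supplied vector $p$ lies outside $\{0,\dots,f(a)-1,\infty\}^k$.

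This $p$ has a finite coordinate that is at least $f(a)$. Replace that coordinate by $\infty$ and call the result $q$. A term before time $a$ has all coordinates below $f(a)$, so it is $\le q$ exactly when it is $\le p$. Hence

$$
c(q,a)=c(p,a)<c(p,b)\le c(q,b),
$$

and $q$ has $d+1$ infinite coordinates. ∎

For $d=k$ the vector must be $(\infty,\dots,\infty)$. So the longest chain seen so far gets longer across every $k$-window. An $r$-bad sequence therefore cannot cover $r+1$ consecutive $k$-windows, which means that $T<G_k^{r+1}(t)$. We have proved

$$
\boxed{\,t+L(t)<G_k^{\,r+1}(t).\,} \tag{2}
$$

The argument does not assume Dickson's Lemma, and in fact proves it. Any infinite sequence is controlled by some nondecreasing $f$, and (2) bounds the lengths of its bad prefixes.

## 3. The level of the bound

The fast-growing functions are given by $F_0(x)=x+1$ and $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, with the usual diagonalization at limit ordinals. In particular $F_1(x)=2x+1$.

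The class $\mathfrak F_\alpha$ is the closure of the constants, addition, projections and the $F_\beta$ with $\beta\le\alpha$ under substitution and limited recursion. Limited recursion is primitive recursion whose result is bounded by a function already in the class.

We use three standard facts about this hierarchy, due to Löb and Wainer [8]. They are the only results we import, and none of them concerns bad sequences.

- **(H1)** Each $F_\alpha$ is increasing, and $F_\alpha(x)>x$.
- **(H2)** For $\alpha\ge1$, every unary $g\in\mathfrak F_\alpha$ satisfies $g\le F_\alpha^m$ for some $m$ [8, Theorem 2.10].
- **(H3)** For $\alpha\ge2$, the class $\mathfrak F_\alpha$ contains the elementary functions and is closed under bounded sums, bounded quantification and bounded search.

We have $G_1(a)=a+N(a)$, and each further step in (1) costs one level. The next lemma is the routine verification.

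**Lemma 3.** *Let $\gamma\ge1$ and $f\in\mathfrak F_\gamma$. Let $N(a)$ be a polynomial of degree $k$ in $f(a)$ with coefficients in $\mathbb N$, and define $G_d$ by (1). Then $G_k\in\mathfrak F_{\gamma+k-1}$.*

*Proof.* Suppose that $G_d$ and $N$ lie in $\mathfrak F_\alpha$, with $\alpha\ge1$. By (H2) and (H1) there is an $m$ such that

$$
G_d^{\,n}(a)\le F_\alpha^{mn}(a)\le F_{\alpha+1}(a+mn)\qquad\text{for all }n,a.
$$

So $(n,a)\mapsto G_d^{\,n}(a)$ lies in $\mathfrak F_{\alpha+1}$ by limited recursion. Substituting $n=N(a)$ gives $G_{d+1}\in\mathfrak F_{\alpha+1}$. It remains to start this induction.

If $\gamma\ge2$ or $k=1$, then $N$ and $G_1$ lie in $\mathfrak F_\gamma$, and we start at $d=1$.

If $\gamma=1$ and $k\ge2$, then $N$ and $G_1$ lie in $\mathfrak F_2$, and $f$ is linearly bounded by (H2). Thus $G_1(a)+2\le(a+2)^m$ for some $m$, and so $G_1^{\,n}(a)+2\le(a+2)^{m^n}$. This bound is elementary. Limited recursion gives $G_2\in\mathfrak F_2$, and we start at $d=2$. ∎

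Since $r$ is fixed, $G_k^{r+1}$ lies in $\mathfrak F_{\gamma+k-1}$ by substitution. Together with (2), **this proves Theorem 1.** ∎

## 4. Complements

Nothing in this section is needed for Theorem 1. It recovers the exact wording of the upper bound in [4], and its optimality.

### The auxiliary function, and exact membership

For finite multisets $\tau$ of natural numbers, [4] defines

$$
M_\tau(t)=\max_{e\in\tau}\bigl(1+M_{\tau-\{e\}+e(f(t)-1)\times\{e-1\}}(t+1)\bigr),\qquad \max\emptyset=0,
$$

where $n\times\{e\}$ denotes $n$ copies of $e$. Write $M=M_{r\times\{k\}}$.

In other words, $M(t)$ is the greatest number of moves in the following game. Start with $r$ tokens of value $k$. At each time $i=t,t+1,\dots$, remove one token, say of value $e$, and add $e(f(i)-1)$ tokens of value $e-1$.

**Proposition 4.** *If $\gamma\ge1$ and $f\in\mathfrak F_\gamma$, then both $M$ and $L$ belong to $\mathfrak F_{\gamma+k-1}$.*

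*Proof.* **Bounding $M$.** Consider a play with moves at the times $[t,T)$. Each move before time $a$ creates at most $kf(a)$ tokens. By downward induction on $d$, at most $r(kf(a))^{k-d}$ tokens of value $d$ have appeared before the move at time $a$. Define windows by (1), now with $N(a)=r(kf(a))^k+1$.

We claim that for $d\le k$, every $d$-window in $[t,T)$ removes a token of value at least $d$. This is trivial for $d=0$. Suppose that a $(d+1)$-window starting at $a$ removes no token of value above $d$. Then it creates no token of value $d$. By induction it removes at least $N(a)$ tokens of value $d$, which is more than were available. This proves the claim.

There are only $r$ tokens of value $k$, so $T<G_k^{r+1}(t)$. By Lemma 3 and Theorem 1, some $B\in\mathfrak F_{\gamma+k-1}$ bounds both $M$ and $L$.

**Membership when $\gamma+k-1\ge2$.** The value $L(t)$ is the largest $n\le B(t)$ for which some list of $kn$ numbers below $f(t+B(t))$ forms a controlled $r$-bad sequence. The value $M(t)$ is the largest $n\le B(t)$ for which some list of $n$ values in $\{0,\dots,k\}$ is a legal play. These are bounded searches, with bounds and tests elementary in $f$ and $B$. So (H3) applies.

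**Membership when $\gamma=k=1$.** Put $g(a)=a+f(a)$. We show that $L(t)=M(t)=g^r(t)-t$. This function equals $\sum_{j<r}f(g^j(t))$, so it lies in $\mathfrak F_1$.

In both settings, $[t,T)$ splits into at most $r$ groups such that a group with first time $s$ has at most $f(s)$ members:

- For a sequence, group the terms by the length of the longest chain ending at them. Each group is strictly decreasing.
- For a play, group the removal of a token of value 1 with the removals of the tokens it created.

Order the groups by first time, and let $u_j$ be $t$ plus the total size of the first $j$ groups. Group $j+1$ starts no later than $u_j$, so $u_{j+1}\le g(u_j)$. Hence $T\le g^r(t)$. Equality is attained by $r$ consecutive groups of full size. ∎

### Optimality

The following construction is that of [4, Section 6], slightly shortened.

**Proposition 5.** *For $f=F_\gamma$ with $\gamma\ge0$, we have $L_{r,k,f}(t)\ge F_{\gamma+k-1}^{\,r}(t)$. The witnessing sequence is $r$-bad even for the lexicographic order.*

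*Proof.* Write $H=F_{\gamma+k-1}$. We show by induction on $k$ that from each starting time $t$ there is a controlled, strictly lexicographically decreasing sequence in $\mathbb N^k$ of length at least $H(t)$. For $k=1$, count down from $F_\gamma(t)-1$ to $0$.

Given the claim for $k$, concatenate such sequences as blocks, the first starting at time $t$ and each later one starting when the previous one ends. By induction on $j$, the $j$-th block starts no earlier than $H^{j-1}(t)$ and has length at least $H^j(t)$.

Take $t+1$ blocks and give them a new first coordinate equal to $t,t-1,\dots,0$ respectively. These values are below $F_\gamma(t)$, so the result is controlled. It is lexicographically decreasing in $\mathbb N^{k+1}$, and its length is at least $H^{t+1}(t)=F_{\gamma+k}(t)$. This completes the induction.

Finally, take $r$ blocks in dimension $k$. A lexicographically nondecreasing subsequence meets each block at most once, and the total length is at least $H^r(t)$. ∎
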